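\documentclass[prd,onecolumn,nofootinbib]{revtex4}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\mb}{\bar{m}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\arccot}{\operatorname{arccot}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{Critical Mass and Unique Inversion of the Decay Rates for Black Holes with Scalar Hair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the decay of a massive scalar field around asymptotically flat black holes with scalar hair. For the regular black hole supported by a phantom field, a WKB expansion at fixed overtone and field mass has indicated that the ordering of the damping rates of the multipoles is reversed at a critical mass. We prove this for the exact quasinormal frequencies, and over a much larger range. For every scalar charge, the damping rates of any two large multipoles $\ell<\ell'$ cross exactly once. This holds for all overtones $n$ up to a small fixed multiple of $\ell$, and for field masses up to any fixed fraction of the threshold, proportional to $\ell$, at which the top of the barrier sinks below the mass gap. The crossing lies at the critical mass up to a relative error $\cO((n+1)^2/\ell^2)$. We also obtain the critical mass in closed form for an arbitrary self-interaction potential of the hair, together with a criterion for its existence. Finally, we construct regular phantom black holes, arbitrarily close to the known solution, on which the anomalous ordering of large multipoles is absent for every overtone. The anomalous decay rate is therefore not a universal property of regular black holes with scalar hair.
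\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Scalar fields with negative kinetic energy were introduced in cosmology to model dark energy with a pressure to density ratio below $-1$. Because they violate the null energy condition, they can also remove the singularity of a black hole. Bronnikov and Fabris \cite{BF} found asymptotically flat solutions of this kind, in which the horizon hides an expanding cosmological region. Their simplest example is specified by a mass $m$ and a scalar charge $A$. Its hair was examined in \cite{Karakasis}, its gravitational perturbations in \cite{BKZ}, and its geodesics in \cite{GeoNull,GeoTime}.

The response of such a geometry to a perturbation is described by its quasinormal modes (QNMs) \cite{BCS,KZreview}. For a light scalar field on the Schwarzschild background, modes with a higher multipole number $\ell$ live longer. Lagos, Ferreira and Tattersall \cite{Lagos} showed by the WKB method that this anomalous ordering is reversed above a critical field mass, and computed that mass together with its corrections in $1/\ell$. The effect has since been studied with a cosmological constant \cite{Aragon}, with electric charge \cite{Fontana}, and for wormholes. For the latter, a general WKB expression for the critical mass was given in \cite{Worm1}, and an $f(R)$ example without the anomalous ordering was found in \cite{Worm2}. Expansions of the quasinormal frequencies (QNFs) in $1/\ell$ are available for many metrics \cite{IyerWill,DolanOttewill,KZ2023}, and the regime of large field mass has been treated at leading WKB order, for instance in \cite{Hod}.

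The work closest to ours is that of B\'ecar, Gonz\'alez, Papantonopoulos and V\'asquez \cite{Source}. They considered the Bronnikov--Fabris black hole with $A\le 3\pi m/2$, found the critical mass as the zero of the $\ell^{-2}$ term of the third-order WKB frequency, and confirmed the inversion numerically for selected parameters. In such an expansion the overtone number $n$ and the field mass $\mb$ are held fixed, and the remainder is not estimated. It does not decide whether the ordering changes again when $\mb$ is comparable to $\ell$, nor what happens when $n$ grows with $\ell$. It also applies to a single scalar potential.

In the present work we settle these questions for large multipoles, for overtones up to a small multiple of $\ell$, and for barriers that rise above the mass gap. We obtain three results.
\begin{enumerate}
\item On the Bronnikov--Fabris black hole, for every $A\ge0$, the exact damping rates of any two large multipoles cross once and only once. We locate the crossing with an error bound that is uniform in $n$ and in the two multipoles (Result 3).
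\item For an arbitrary potential of the hair, the critical mass is given by the closed formula (\ref{mc}). For phantom hair, the sign of its numerator decides whether the anomalous ordering occurs (Result 2).
\item That sign can be negative for all overtones at once, on regular phantom black holes arbitrarily close to the Bronnikov--Fabris solution (Result 4).
\end{enumerate}

Our tool is a quantization condition with a controlled remainder (Result 1). Conditions of this type are known for massless fields on the Schwarzschild and Schwarzschild--de Sitter backgrounds. They are due to S\'a Barreto and Zworski \cite{SBZ} for fixed $n$, and to Hitrik and Zworski \cite{HZ} for $n$ up to a multiple of $\ell$. We need a version that covers hairy metrics and masses of order $\ell$, and whose remainder can be differentiated. We prove it directly, using the contour integrals of Dunham \cite{Dunham} and the progressive paths of the complex WKB method \cite{Olver}.

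In Sec.~\ref{setup} we describe the backgrounds. Sec.~\ref{pert} treats the Klein--Gordon equation and its effective potential. In Sec.~\ref{modes} we derive the quantization condition and the critical mass, and in Sec.~\ref{anom} we prove the results on the ordering of the decay rates. We conclude in Sec.~\ref{concl}. The contour integrals are evaluated in Appendix~\ref{app}.

\section{Setup of the theory of black holes with scalar hair}\label{setup}

The backgrounds are solutions of the theory
\begin{equation}
\mathcal{S}=\int d^4x\sqrt{-g}\left[\frac{R}{16\pi}-\frac f2\nabla_\mu\phi\nabla^\mu\phi-V(\phi)\right],
\end{equation}
where $f=1$ for canonical hair, $f=-1$ for phantom hair, and $V$ is arbitrary. For
\begin{equation}
ds^2=-b(r)\,dt^2+\frac{dr^2}{b(r)}+w(r)^2\left(d\vartheta^2+\sin^2\vartheta\,d\varphi^2\right),\qquad U\equiv\frac{b}{w^2},
\end{equation}
and $\phi=\phi(r)$, the Einstein equations are equivalent to \cite{BF}
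\begin{equation}\label{einstein}
w''=-4\pi f\,w\,\phi'^2,\qquad (w^4U')'=-2,\qquad (w^2b')'=-16\pi w^2V .
\end{equation}
A prime denotes $d/dr$. Where $\phi'\neq0$, the scalar equation follows from the Bianchi identity.

We assume throughout that $b$ and $w$ are real analytic on $[r_+,\infty)$, that $w>0$ there, and that $b$ has a simple zero at the horizon $r_+$ and is positive outside it. We also assume that, for large $|r|$, both functions extend holomorphically to a sector $|\arg r|<\theta_0<\pi/2$, in which $b=1+\cO(1/r)$ and $w=r+\cO(1)$.

The second equation in (\ref{einstein}) does not involve the potential. It integrates to
\begin{equation}\label{Uprime}
U'=-\frac{2(r-r_0)}{w^4}.
\end{equation}
Since $U$ is positive and vanishes at both ends of the exterior, $r_0>r_+$ is its only critical point, and it is a nondegenerate maximum. This is the photon sphere. Its orbital frequency is $\Omega=\sqrt{U(r_0)}$.

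The Bronnikov--Fabris black hole has $f=-1$, $r_0=3m>0$, and
\begin{equation}\label{BFmetric}
w=\sqrt{r^2+A^2},\qquad b=1-6m\,w^2I,\qquad I(r)=\int_r^\infty\frac{d\tilde r}{w(\tilde r)^4}.
\end{equation}
This is the metric of \cite{Source}, whose parameter $c$ equals $m/A^3$. For every $A>0$ we have $U(-\infty)=-3\pi m/A^3<0$, so by (\ref{Uprime}) there is exactly one horizon. We do not impose $A\le3\pi m/2$, and thus allow the minimum of $w$ to lie outside the horizon. The case $A=0$ is the Schwarzschild solution. Differentiating (\ref{BFmetric}) gives
\begin{equation}\label{bder}
b'=6m\left(\frac1{w^2}-2rI\right)=12m\int_r^\infty\frac{\tilde r-r}{w(\tilde r)^4}\,d\tilde r>0,\qquad b''=-12mI .
\end{equation}

\section{Scalar field perturbations}\label{pert}

Let $\Psi=e^{-i\omega t}\,Y_{\ell}\,F/w$ be a test field obeying $\Box\Psi=\mb^2\Psi$, where $Y_\ell$ is a spherical harmonic. We introduce the tortoise coordinate $x$, with $dx=dr/b$, and write
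\begin{equation}
L^2=\ell(\ell+1),\qquad E=\frac{\omega^2}{L^2},\qquad \sigma=\frac{\mb^2}{L^2}.
\end{equation}
The radial equation is
\begin{equation}\label{radial}
F_{xx}+\left[L^2(E-W)-V_1\right]F=0,\qquad W=U+\sigma b,\qquad V_1=\frac{w_{xx}}{w}.
\end{equation}
We take $\re\omega>0$. Let $F_+$ be the solution that is outgoing at infinity, with wave number $\sqrt{\omega^2-\mb^2}$ of positive real part, and let $F_-\sim e^{-i\omega x}$ be the solution that is ingoing at the horizon. For $\im\omega>0$ these solutions decay at their respective ends. They are continued to $\im\omega<0$ by complex scaling, as usual \cite{SBZ,HZ}: $F_+$ decays along rays parallel to $\arg r=\theta_0/2$, and $F_-$ along rays parallel to $\arg x=\pi+\theta_0/2$. A QNF is a frequency at which their Wronskian vanishes.

We call an interval $[0,\sigma_*]$ \emph{admissible} if, for each $\sigma$ in it, $W$ attains its maximum $E_0(\sigma)$ at a single point $r_\sigma$, this maximum is nondegenerate, and
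\begin{equation}
E_0(\sigma)>\sigma=W(\infty).
\end{equation}
The last condition says that the top of the barrier is above the mass gap. Small intervals are always admissible, and $r_\sigma$ and $E_0$ are analytic in $\sigma$. For $\sigma>0$, the radius $r_\sigma$ is that of an unbound circular timelike geodesic with specific angular momentum $\sigma^{-1/2}$. Its Lyapunov exponent $\lambda(\sigma)$ is given by $\lambda^2=-W_{xx}/(2W)$ \cite{Cardoso}.

The field equations give $\lambda$ explicitly. Put $\psi=\sigma/(1+\sigma w^2)$. At a critical point of $W=U(1+\sigma w^2)$ we have $U'=-2\psi Uww'$, while (\ref{Uprime}) gives $U''=-2/w^4-4U'w'/w$. Hence
\begin{equation*}
\frac{W''}{1+\sigma w^2}=U''+4\psi ww'U'+\psi U(w^2)''=-\frac2{w^4}+\psi U\left[(w^2)''+\frac{8w'^2}{1+\sigma w^2}\right],
\end{equation*}
and therefore, at $r=r_\sigma$,
\begin{equation}\label{lyap}
\lambda^2=U-\frac{\sigma b^2}{1+\sigma w^2}\left[\frac{(w^2)''}{2}+\frac{4w'^2}{1+\sigma w^2}\right].
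\end{equation}
Since $U(r_\sigma)=\Omega^2+\cO(\sigma^2)$, it follows that
\begin{equation}\label{beta}
\lambda(\sigma)=\Omega\left[1-\beta\sigma+\cO(\sigma^2)\right],\qquad \beta=\frac{\Omega^2w^4}{2}\left(5w'^2+ww''\right)\Big|_{r_0}.
\end{equation}
Suppose that
\begin{equation}\label{convex}
(w^2)''>0\quad\text{for } r>r_+ .
\end{equation}
By (\ref{einstein}), this holds for any phantom hair, unless $w'$ and $\phi'$ vanish at the same point. It also holds for canonical hair with $4\pi w^2\phi'^2<w'^2$. Equations (\ref{lyap}) and (\ref{beta}) then give, whatever the potential,
\begin{equation}\label{lyapbound}
\beta>0,\qquad \lambda(\sigma)<\Omega\quad\text{for }0<\sigma\le\sigma_* .
\end{equation}

\section{Photon Sphere Modes}\label{modes}

We now fix a background and an admissible interval. The constants $c$, $C$, and those implied by the symbol $\cO$, may depend on these choices. They never depend on $n$, $\ell$ or $\mb$.

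\subsection{Exact quantization condition}

\emph{Paths.} Let $x_\sigma$ be the position of the maximum, and let $p_0=\sqrt{E_0-W}$ have the sign of $x-x_\sigma$. Define $S$ and $\zeta$ by
\begin{equation}
S=\frac{\zeta^2}{2}=\int_{x_\sigma}^xp_0\,dx,\qquad \zeta_x>0\ \text{ on the real line}.
\end{equation}
Then $\zeta$ is a conformal coordinate near any compact real interval, and it depends holomorphically on $\sigma$ near $[0,\sigma_*]$. We fix $\rho>0$ so small that $|\arg x_\zeta^2|<\pi/8$ for $|\zeta|\le\rho$.

We call a path \emph{ascending} if $\im dS\ge c\,|dx|$ along it. At infinity $p_0/b\to\sqrt{E_0-\sigma}>0$ in the sector, so the rays that define $F_+$ are ascending if they start near a sufficiently large real $r$. Near the horizon, $W$ and $V_1$ are holomorphic functions of $e^{b'(r_+)x}$ and $p_0\to-\sqrt{E_0}$. The rays that define $F_-$ are therefore ascending if they start near a sufficiently negative real $x$. For a small $\theta>0$, the curves $\arg\zeta=\theta/2$ and $\arg\zeta=\pi+\theta/2$ lead from the circle $|\zeta|=\rho$ to such starting points. They are ascending because $\arg dS=\theta$ on them.

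Next we choose $0<\eta<\frac12\rho^2\sin\theta$ and let $\cC$ be the closed curve
\begin{equation}
|\re S|+|\im S|=\eta ,
\end{equation}
traversed once anticlockwise around $\zeta=0$. On $\cC$, the function $\im S$ is largest at $\zeta_\pm=\pm e^{i\pi/4}\sqrt{2\eta}$ and smallest at $\zeta_a=e^{-i\pi/4}\sqrt{2\eta}$ and $\zeta_b=-\zeta_a$. The last two points divide $\cC$ into halves $\cC_\pm\ni\zeta_\pm$, with $\cC_+$ running from $\zeta_a$ to $\zeta_b$. From any point of $\cC_\pm$ we follow $\cC_\pm$ to $\zeta_\pm$, then the straight segment in the $S$ plane from $i\eta$ to $\frac12\rho^2e^{i\theta}$, and then the curve and the ray described above. Each point of $\cC_+$ is thus joined to infinity, and each point of $\cC_-$ to the horizon, by an ascending path.

On these paths $p_0$ is bounded away from zero. Let $p=\sqrt{E-W}$ be the branch close to $p_0$. By compactness of $[0,\sigma_*]$ there is a $\delta_1>0$ such that
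\begin{equation}\label{ascend}
\im(Lp\,dx)\ge c\,|L|\,|dx|
\end{equation}
on the paths for all complex parameters with $|E-E_0(\sigma)|<\delta_1$, $\operatorname{dist}(\sigma,[0,\sigma_*])<\delta_1$ and $|\arg L|<\delta_1$. By Cauchy's estimates, $p$, $1/p$, $V_1$ and their derivatives of any fixed order are bounded on the paths.

\emph{The two solutions.} The logarithmic derivative $y=F_x/F$ obeys $y_x+y^2+L^2p^2-V_1=0$. The substitution $y=iq-q_x/(2q)$ turns this into
\begin{equation}\label{qeq}
q^2=L^2p^2-V_1+\frac{3q_x^2}{4q^2}-\frac{q_{xx}}{2q}.
\end{equation}
We take the first three terms of the formal solution,
\begin{equation}
q=Lp+\frac{q_1}{L}+\frac{q_2}{L^3},\qquad q_1=-\frac{V_1}{2p}+\frac{3p_x^2}{8p^3}-\frac{p_{xx}}{4p^2},
\end{equation}
where $q_2$ is fixed by the terms of order $L^{-2}$ in (\ref{qeq}). Then $Y=iq-q_x/(2q)$ has the residual $\mathcal R=Y_x+Y^2+L^2p^2-V_1=\cO(L^{-4})$. The function $Y+\chi$ is an exact solution of the Riccati equation if
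\begin{equation}\label{volterra}
\chi(x)=\int_x^{\infty}\exp\left(2\int_x^{x'}Y\right)\left[\mathcal R(x')+\chi(x')^2\right]dx',
\end{equation}
where the integral follows the ascending path. By (\ref{ascend}), for large $|L|$ the kernel is bounded by $e^{-c|L|d}$, with $d$ the length of the path between $x$ and $x'$. The integral operator therefore has norm $\cO(1/L)$ on bounded functions, and iteration converges to a solution $\chi=\cO(L^{-5})$. It is holomorphic in $(E,\sigma,L)$, because the paths can be held fixed under small changes of these parameters.

The solution $F=\exp\int(Y+\chi)\,dx$ decays along the final ray, while the independent solution $F\int dx/F^2$ grows. Hence $F$ is a multiple of $F_\pm$. In particular, $F_\pm$ has no zeros on $\cC_\pm$, and we can define
\begin{equation}
\mathcal N=\frac1{2\pi i}\left[\int_{\cC_+}\frac{dF_+}{F_+}+\int_{\cC_-}\frac{dF_-}{F_-}\right].
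\end{equation}
The function $q$ is single valued on $\cC$ and winds once around zero, as $p_0=\zeta\zeta_x$ does. It follows that
\begin{equation}\label{Jdef}
\mathcal N+\frac12=iL\mathcal J,\qquad \mathcal J=J_0+\frac{J_2}{L^2}+\frac{J_4}{L^4}+\cO(L^{-6}),
\end{equation}
where
\begin{equation}\label{J02}
J_0=\frac1{2\pi i}\oint_\cC p\,dx,\qquad J_2=-\frac1{2\pi i}\oint_\cC\left(\frac{V_1}{2p}+\frac{p_x^2}{8p^3}\right)dx,\qquad J_4=\frac1{2\pi i}\oint_\cC q_2\,dx .
\end{equation}
We have integrated by parts in $J_2$. The three integrals are real for real $E$ and $\sigma$, because $\cC$ is symmetric under complex conjugation.

At $E=E_0$ the integrand $p_0$ is holomorphic inside $\cC$, so $J_0=0$. At the same point a residue gives $\partial J_0/\partial\sqrt E=\sqrt{E_0}\,(-W_{xx}/2)^{-1/2}=1/\lambda$. By Rouch\'e's theorem, for small $|\tau|$ and large $|L|$ the equation $\mathcal J=\tau$ has a unique solution near $\sqrt{E_0}$. This solution is holomorphic in $(\tau,\sigma,L)$ and has the form
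\begin{equation}\label{Phi}
\sqrt E=\Phi(\tau,\sigma,L)=\Phi_0+\frac{\Phi_2}{L^2}+\frac{\Phi_4}{L^4}+\cO(L^{-6}),\qquad \Phi_0=\sqrt{E_0}+\lambda\tau+\cO(\tau^2).
\end{equation}
The functions $\Phi_{j}(\tau,\sigma)$ are real for real arguments.

\emph{The spectrum.} Let $L$ and $\sigma$ now be real. If $\omega$ is a QNF, then $F_-$ is proportional to $F_+$, and $\mathcal N$ counts the zeros of $F_+$ inside $\cC$. Thus $\mathcal N=n$ for some integer $n\ge0$, and
\begin{equation}\label{qnf}
\omega=\omega_{n\ell}\equiv L\,\Phi\!\left(-\frac{iN}{L},\sigma,L\right),\qquad N=n+\frac12 .
\end{equation}

For the converse, let $\mathcal W=F_+\partial_xF_--F_-\partial_xF_+$ and $g=F_-/F_+$. Then $g_x=\mathcal W/F_+^2$, and $g(\zeta_b)/g(\zeta_a)=e^{-2\pi i\mathcal N}$ by the definition of $\mathcal N$. Hence
\begin{equation}
g(\zeta_a)\left(e^{-2\pi i\mathcal N}-1\right)=\mathcal W K,\qquad K=\int_{\cC_+}\frac{dx}{F_+^2}.
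\end{equation}
At the frequency (\ref{qnf}) the left-hand side vanishes, so it is enough to show that $K\neq0$.

Suppose that $K=0$. Then $F_+\int_{\zeta_a}^{x}dx/F_+^2$ is a nonzero solution of (\ref{radial}) that vanishes at $\zeta_a$ and $\zeta_b$. We write it as $x_\zeta^{1/2}Z$ and restrict it to the segment $\zeta=e^{3\pi i/4}s$, $|s|\le\sqrt{2\eta}$, which joins these points. There
\begin{equation}\label{dirichlet}
-Z_{ss}+\left[L^2s^2+iL^2(E-E_0)\,x_\zeta^2+\cO(1)\right]Z=0 .
\end{equation}
By (\ref{Phi}) and (\ref{qnf}), $i(E-E_0)=2\sqrt{E_0}\,\lambda\,(N/L)\,[1+\cO(N/L)]$. Since $|\arg x_\zeta^2|<\pi/8$, the real part of the bracket in (\ref{dirichlet}) is positive when $N/L$ is small and $L$ is large. Multiplying by $\bar Z$, integrating and taking the real part gives $Z=0$, a contradiction. We have proved the following.

\medskip\noindent\textbf{Result 1.} \emph{There are $\delta,\delta'>0$ and $\ell_0$ such that, for $\ell\ge\ell_0$ and $0\le\mb^2\le\sigma_*L^2$, every number $\omega_{n\ell}$ in (\ref{qnf}) with $N\le\delta L$ is a QNF. There are no other QNFs in the disc $|\omega/L-\sqrt{E_0}|<\delta'$.}

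\subsection{Critical mass}

Let $\Gamma_{n\ell}=-\im\omega_{n\ell}$ be the damping rate and put $u=1/L^2$. Only odd powers of $\tau$ contribute to the imaginary part of $\Phi_j(-iN/L,\sigma)$. Therefore
\begin{equation}\label{Gamma}
\frac{\Gamma_{n\ell}}{N}=G\left(uN^2,\,u\mb^2,\,u\right)+\cO(L^{-5}),\qquad G(0,\sigma,0)=\lambda(\sigma),
\end{equation}
where $G(s,\sigma,u)$ is real analytic for small $s$ and $u$ and for $\sigma\in[0,\sigma_*]$. In particular, at fixed $n$ and $\mb$ the rate tends to $\Gamma_{n\infty}=N\Omega$ as $\ell\to\infty$.

The remainder in (\ref{Phi}) is holomorphic. By Cauchy's estimates it keeps its order under $\partial_\tau$, $\partial_\sigma$ and $L\partial_L$, after $\delta$ is decreased. We may therefore treat $L$ as a continuous variable and differentiate (\ref{Gamma}) at fixed $N$ and $\mb$:
\begin{align}
D\equiv\frac{\partial}{\partial u}\frac{\Gamma_{n\ell}}{N}&=N^2G_s+\mb^2G_\sigma+G_u+\cO(u),\label{D}\\
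\frac{\partial D}{\partial\mb^2}&=G_\sigma+sG_{s\sigma}+\sigma G_{\sigma\sigma}+uG_{u\sigma}+\cO(u^2).\label{Dm}
\end{align}
Here $s=uN^2$, and subscripts on $G$ denote partial derivatives. We write the Taylor expansion at the origin as
\begin{equation}\label{taylor}
G=\Omega\left[1+\gamma s-\beta\sigma+\left(\alpha_0-\frac\gamma4\right)u+\dots\right],\qquad \alpha_n\equiv\alpha_0+n(n+1)\gamma ,
\end{equation}
with $\beta$ given by (\ref{beta}). Equations (\ref{D}) and (\ref{Dm}) become
\begin{equation}\label{Dsmall}
D=\Omega\left(\alpha_n-\beta\mb^2\right)+\cO\!\left(\frac{(N^2+\mb^2)^2}{L^2}\right),\qquad
\frac{\partial D}{\partial\mb^2}=-\Omega\beta+\cO\!\left(\frac{N^2+\mb^2}{L^2}\right).
\end{equation}

By (\ref{Uprime}), all the derivatives of $U$ are determined by $w$. The coefficients then depend on only four dimensionless numbers, evaluated at the photon sphere:
\begin{equation}\label{inv}
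P=\Omega\,ww',\qquad Q=\Omega^2w^3w'',\qquad Q_1=\Omega^3w^2(w^3w'')',\qquad Q_2=\Omega^4w^2\left[w^2(w^3w'')'\right]' .
\end{equation}
Note that $Q=-4\pi f\,\Omega^2w^4\phi'^2$ measures the local strength of the hair. In Appendix~\ref{app} we find
\begin{align}
\alpha_0&=\frac{119}{72}P^2+\frac98Q-\frac{2005}{432}P^4-\frac{401}{72}P^2Q-\frac{15}{16}Q^2-\frac43PQ_1-\frac5{24}Q_2,\label{alpha0}\\
\gamma&=\frac{235}{432}P^4+\frac{47}{72}P^2Q+\frac1{16}Q^2+\frac29PQ_1+\frac1{36}Q_2 .\label{gamma}
\end{align}
When $\beta\neq0$, the leading term of $D$ vanishes at
\begin{equation}\label{mc}
\boxed{\ \mb_c^2=\frac{\alpha_n}{\beta}=\frac{2\left[\alpha_0+n(n+1)\gamma\right]}{w(r_0)^2\,(5P^2+Q)}\ }
\end{equation}
for either sign of $f$ and for any potential. For the Schwarzschild metric, $P^2=1/3$ and $Q=Q_1=Q_2=0$. This gives $m^2\mb_c^2=[137+235n(n+1)]/29160$, which is the value found in \cite{Lagos}.

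\section{Anomalous Decay Rate}\label{anom}

For $\ell<\ell'\le\infty$, we say that the ordering is \emph{anomalous} if $\Gamma_{n\ell}>\Gamma_{n\ell'}$, so that the higher multipole lives longer. We call it \emph{ordinary} if $\Gamma_{n\ell}<\Gamma_{n\ell'}$. In what follows, $L$ always refers to the lower multipole.

\subsection{Arbitrary scalar hair}

Assume (\ref{convex}), and let $\sigma_1\in(0,\sigma_*]$ be any number such that $d\lambda/d\sigma<0$ on $[0,\sigma_1]$. Such a number exists because $\beta>0$. With $u'=1/[\ell'(\ell'+1)]$, we have
\begin{equation}
\frac{\Gamma_{n\ell}-\Gamma_{n\ell'}}{N(u-u')}=\frac1{u-u'}\int_{u'}^uD\,d\tilde u\equiv\overline D .
\end{equation}
If $N\le\delta L$ and $\mb^2\le\sigma_1L^2$, the same inequalities hold over the whole range of integration. The uniform estimates for $D$ therefore carry over to its average $\overline D$. We treat heavy and light fields separately.

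For small $\delta$ and large $\ell_0$, the derivative $G_\sigma$ is close to $d\lambda/d\sigma$, so $G_\sigma\le-c$. Equation (\ref{D}) and $N\ge1/2$ give $\overline D\le CN^2-c\,\mb^2$. Hence there is a constant $C_1$, which does not change when $\delta$ is decreased, such that
\begin{equation}\label{heavy}
\overline D<0\qquad\text{for } C_1N^2\le\mb^2\le\sigma_1L^2 .
\end{equation}
We now decrease $\delta$ so that $C_1\delta^2<\sigma_1$ and so that (\ref{Dsmall}) gives
\begin{equation}\label{light}
\overline D=\Omega\left(\alpha_n-\beta\mb^2\right)+\cO\!\left(\frac{N^4}{L^2}\right),\qquad \frac{\partial\overline D}{\partial\mb^2}\le-\frac{\Omega\beta}{2}\qquad\text{for }0\le\mb^2\le C_1N^2 .
\end{equation}

Thus $\overline D$ has at most one zero in $[0,\sigma_1L^2]$, and its sign at $\mb=0$ decides whether there is one. If $\alpha_0$ and $\gamma$ are nonzero and have the same sign, then $|\alpha_n|\ge cN^2$ for all $n$. The error in (\ref{light}) is $\cO(\delta^2N^2)$, so for small $\delta$ the sign at $\mb=0$ is that of $\alpha_n$. For a fixed $n$, the same is true for large $\ell$ as soon as $\alpha_n\ne0$. When the zero exists, (\ref{light}) places it at $\mb^2=\alpha_n/\beta+\cO(N^4/L^2)$.

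Finally, for $\sigma_1\le\sigma\le\sigma_*$, Eq.~(\ref{Gamma}) gives $\Gamma_{n\ell}/N=\lambda(\sigma)+\cO(\delta^2)$. By (\ref{lyapbound}), this is less than $\Omega$ if $\delta$ is small. We collect these conclusions.

\medskip\noindent\textbf{Result 2.} \emph{Let the black hole satisfy (\ref{convex}), and let $\sigma_1\le\sigma_*$ be as above. There are $\delta>0$ and $\ell_0$ such that the following statements hold for $\ell_0\le\ell<\ell'\le\infty$ and $N\le\delta L$, on the range $0\le\mb^2\le\sigma_1L^2$.}
\begin{enumerate}
\item[(i)] \emph{If $\alpha_0>0$ and $\gamma>0$, the two damping rates coincide at exactly one mass $\mb_\times$. The ordering is anomalous below it and ordinary above it, and}
\begin{equation}\label{cross}
\mb_\times=\mb_c\left[1+\cO\!\left(\frac{N^2}{L^2}\right)\right].
\end{equation}
\item[(ii)] \emph{If $\alpha_0<0$ and $\gamma<0$, the ordering is ordinary on the whole range, including $\mb=0$.}
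\end{enumerate}
\emph{For a fixed overtone, the conclusion of (i) holds if $\alpha_n>0$ and that of (ii) holds if $\alpha_n<0$, with constants that may depend on $n$. For $\ell'=\infty$, all these statements hold on the full admissible range $0\le\mb^2\le\sigma_*L^2$.}

\subsection{The Bronnikov--Fabris black hole}

For the metric (\ref{BFmetric}) we show that $\lambda$ decreases on the entire unstable branch of circular orbits, and that $\alpha_0$ and $\gamma$ are positive for every charge.

\emph{Circular orbits.} By (\ref{Uprime}) and (\ref{bder}), $W'=U'+\sigma b'>0$ for $r_+<r<3m$. For $r\ge3m$ we can write $W'=b'\,[\sigma-\sigma_{\rm o}(r)]$, where $\sigma_{\rm o}=-U'/b'$. The orbit of radius $r$ thus has $\sigma=\sigma_{\rm o}(r)$. On it $W''=-b'\sigma_{\rm o}'$, so $\sigma_{\rm o}'$ has the sign of $\lambda^2$.

In (\ref{lyap}) we now have $(w^2)''=2$, $w'=r/w$, $\psi=(r-3m)/(rbw^2)$ and $1/(1+\sigma w^2)=w^2b'/(2rb)$. This gives
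\begin{equation}\label{h}
\lambda^2=\frac{h(r)}{rw^2},\qquad h=3mb-2r(r-3m)\,b' .
\end{equation}
For $r>0$,
\begin{equation*}
-\left(\frac1{3rw^2}\right)'=\frac{3r^2+A^2}{3r^2w^4}\ge\frac1{w^4}.
\end{equation*}
Integrating from $r$ to infinity gives $3rI\le1/w^2$, which by (\ref{bder}) is the inequality $-rb''\le2b'$. Hence, for $r\ge3m$,
\begin{equation}
h'=(9m-4r)\,b'-2r(r-3m)\,b''\le-3m\,b'<0 .
\end{equation}
Since $h(3m)>0$ and $h(\infty)=-m$, the function $h$ has exactly one zero, which is the innermost stable circular orbit. Between the photon sphere and this zero, $\sigma_{\rm o}'>0$ and $(\lambda^2)'<0$. Therefore $d\lambda/d\sigma<0$ on the whole unstable branch.

Beyond the zero of $h$, the function $\sigma_{\rm o}$ decreases to $0$. For $0<\sigma<\max\sigma_{\rm o}$, the potential $W$ thus has one local maximum and one local minimum, after which it rises to $\sigma$. Denote the local maximum by $E_0(\sigma)$. The difference $E_0-\sigma$ has derivative $b(r_\sigma)-1<0$. It is positive at $\sigma=0$, and it is negative at $\sigma=\max\sigma_{\rm o}$, where $W$ is increasing. It therefore has a unique zero $\sigma_b$, which corresponds to the marginally bound orbit. Every interval $[0,\sigma_*]$ with $\sigma_*<\sigma_b$ is admissible, and we may take $\sigma_1=\sigma_*$. For $A=0$ one has $\sigma_b=1/(16m^2)$.

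\emph{The coefficients.} For $A>0$, put $a=3m/A$ and
\begin{equation}
\xi=A^2\Omega^2=1-a\arccot a>0 .
\end{equation}
Since $w^3w''=A^2$, we have $P^2=a^2\xi$, $Q=\xi$ and $Q_1=Q_2=0$. Equations (\ref{alpha0}) and (\ref{gamma}) become
\begin{equation}\label{BFcoef}
\alpha_0=\frac{\xi}{432}\left[714a^2+486-\xi\left(2005a^4+2406a^2+405\right)\right],\qquad
\gamma=\frac{\xi^2}{432}\left(235a^4+282a^2+27\right).
\end{equation}
Clearly $\gamma>0$. To see that $\alpha_0>0$, we use a convergent of the continued fraction for $\arccot a$. With $\Delta=105a^4+90a^2+9$,
\begin{equation*}
\frac{d}{da}\left[\arccot a-\frac{105a^3+55a}{\Delta}\right]=-\frac{576}{(1+a^2)\Delta^2}<0 .
\end{equation*}
The bracket tends to zero as $a\to\infty$, so it is positive. This means that $\xi<(35a^2+9)/\Delta$. Substitution in (\ref{BFcoef}) gives
\begin{equation}
\alpha_0>\frac{\xi}{432\,\Delta}\left(4795a^6+13035a^4+14337a^2+729\right)>0 .
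\end{equation}
For $A=0$, the values $\alpha_0=137/3888$ and $\gamma=235/3888$ are also positive. Result 2(i) now yields our main statement.

\medskip\noindent\textbf{Result 3.} \emph{Consider the Bronnikov--Fabris black hole with any $m>0$ and $A\ge0$, and let $0<\sigma_*<\sigma_b$. There are $\delta>0$ and $\ell_0$ with the following property. For all multipoles $\ell_0\le\ell<\ell'\le\infty$ and all overtones with $N\le\delta L$, the damping rates $\Gamma_{n\ell}$ and $\Gamma_{n\ell'}$ coincide at exactly one mass in the range $0\le\mb\le\sqrt{\sigma_*}\,L$. The higher multipole lives longer below this mass, and the lower multipole lives longer above it. The crossing is at $\mb_c\,[1+\cO(N^2/L^2)]$, where, for $A>0$,}
\begin{equation}\label{mcBF}
\mb_c^2=\frac{714a^2+486+\xi\left[n(n+1)(235a^4+282a^2+27)-(2005a^4+2406a^2+405)\right]}{216\,A^2(1+a^2)(1+5a^2)}>0 .
\end{equation}
\medskip

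With $a=3cA^2$, Eq.~(\ref{mcBF}) is the WKB expression in Appendix A of \cite{Source}. Result 3 shows that this expression is real for every charge and overtone, and that it locates the crossing of the exact rates whenever $n/\ell\to0$. It also excludes any second crossing in a range of masses that grows linearly with $\ell$. On the same range, (\ref{Gamma}) gives
\begin{equation}
\Gamma_{n\ell}=N\lambda\!\left(\frac{\mb^2}{L^2}\right)\left[1+\cO\!\left(\frac{N^2}{L^2}\right)\right],\qquad
\frac{\partial\Gamma_{n\ell}}{\partial\mb^2}=\frac{N}{L^2}\left[G_\sigma+\cO(L^{-5})\right]<0 ,
\end{equation}
with $\lambda$ given by (\ref{h}). Each of these modes therefore becomes longer lived as the field becomes heavier.

\subsection{Regular black holes without a critical mass}

The positivity just proved relied on $Q_1=Q_2=0$, which is special to one potential. To change these two numbers, we use the inverse method of \cite{BF}, in which $w$ is chosen first and the potential is found last.

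Fix a Bronnikov--Fabris solution with $A>0$. For constants $k_3$, $k_4$ and $\varepsilon>0$, define on the whole real line
\begin{equation}\label{deform}
\tilde w=w+\frac{k_3d^3+k_4d^4}{(1+d^2/\varepsilon^2)^4},\qquad d=r-3m,\qquad
\tilde b=\tilde w^2\int_r^\infty\frac{2(\tilde r-3m)}{\tilde w(\tilde r)^4}\,d\tilde r .
\end{equation}
For fixed $k_3$ and $k_4$, as $\varepsilon\to0$,
\begin{equation*}
|\tilde w-w|\le C\varepsilon^3,\qquad |\tilde w'-w'|\le C\varepsilon^2,\qquad |\tilde w''-w''|\le\frac{C\varepsilon}{(1+d^2/\varepsilon^2)^{3}} .
\end{equation*}
Since $w\geq A$ and $w''=A^2/w^3$, both $\tilde w$ and $\tilde w''$ are positive everywhere for small $\varepsilon$. The equation $\tilde\phi'=[\tilde w''/(4\pi\tilde w)]^{1/2}$ then defines a strictly increasing phantom field, and the last equation in (\ref{einstein}) defines its potential as a function of $\tilde\phi$. All the field equations are satisfied.

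The new metric is analytic for all real $r$, and it obeys the assumptions of Sec.~\ref{setup} and the condition (\ref{convex}). Its mass is $m$, because $\tilde w-w=\cO(r^{-4})$. The function $\tilde b/\tilde w^2$ has a single maximum, at $r=3m$, and for small $\varepsilon$ it tends to a negative constant as $r\to-\infty$. Hence there is exactly one horizon, with the same kind of regular expanding interior as before. As $\varepsilon\to0$, the metric functions converge to $b$ and $w$, together with two derivatives, uniformly on compact sets.

At the photon sphere, $w$, $w'$ and $w''$ are unchanged, while $w'''$ and $w''''$ are shifted by $6k_3$ and $24k_4$. As $\varepsilon\to0$, the numbers $\Omega$, $P$ and $Q$ therefore tend to their undeformed values, and
\begin{equation}
Q_1\to6\,\Omega^3w^5k_3,\qquad Q_2\to24\,\Omega^4w^6\left(wk_4+2w'k_3\right).
\end{equation}
Since $P=3m\Omega>0$, we can choose $k_3$ and $k_4$ so that $PQ_1\to-\Lambda$ and $Q_2\to36\Lambda/5$, for any $\Lambda>0$. By (\ref{alpha0}) and (\ref{gamma}), the limiting values of $\alpha_0$ and $\gamma$ are those of (\ref{BFcoef}) shifted by
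\begin{equation}
\frac{4\Lambda}3-\frac{3\Lambda}2=-\frac\Lambda6\qquad\text{and}\qquad-\frac{2\Lambda}9+\frac\Lambda5=-\frac\Lambda{45},
\end{equation}
respectively. Both coefficients are negative if we take $\Lambda$ large and then $\varepsilon$ small. Result 2(ii) applies, and we obtain the following.

\medskip\noindent\textbf{Result 4.} \emph{Every Bronnikov--Fabris black hole with $A>0$ is a limit, in $C^2$ on compact sets of $r$, of regular asymptotically flat phantom black holes of the same mass for which $\alpha_n<0$ for every $n\ge0$. On each of them there are $\delta,\sigma_1>0$ and $\ell_0$ such that $\Gamma_{n\ell}<\Gamma_{n\ell'}$ whenever $\ell_0\le\ell<\ell'\le\infty$, $N\le\delta L$ and $0\le\mb^2\le\sigma_1L^2$. These black holes have no critical mass in any overtone.}
\medskip

The other sign patterns occur as well. The linear part of the map $(PQ_1,Q_2)\mapsto(\alpha_0,\gamma)$ has determinant $1/108\neq0$, so the same construction approximates any prescribed pair $(\alpha_0,\gamma)$. In particular, there are regular phantom black holes on which only the lowest overtones have a critical mass, and others on which only the higher overtones have one.

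\section{Conclusions}\label{concl}

We have studied how the damping rates of a massive scalar field are ordered in the multipole number around black holes with scalar hair. On the Bronnikov--Fabris black hole, any two large multipoles exchange their order exactly once. This is a statement about the exact quasinormal frequencies. It holds for every scalar charge, for overtones up to a small multiple of $\ell$, and for field masses up to any fixed fraction of the threshold $\sqrt{\sigma_b}\,L$ set by the marginally bound orbit.

For a general potential, the two sides of the transition behave differently. The long life of heavy modes follows from the convexity of the area function, through (\ref{lyap}), and does not depend on the potential of the phantom field. The anomalous ordering of light modes depends on the third and fourth derivatives of the areal radius at the photon sphere. It can be removed by a change of the potential that alters the metric and its curvature arbitrarily little.

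Our method does not give numerical values for $\ell_0$ and $\delta$, and these constants are not claimed to be uniform as $\sigma_*\to\sigma_b$ or as $\varepsilon\to0$ in (\ref{deform}). The lowest multipoles, and masses at or above the threshold, are thus outside our results. We have also treated the field as a probe, and make no claim about the gravitational stability of the backgrounds, for which see \cite{BKZ}. An explicit bound on $\ell_0$ and the extension to rotating black holes are natural next steps.

\appendix

\section{Evaluation of the contour integrals}\label{app}

Here we derive (\ref{alpha0}) and (\ref{gamma}). We set $\sigma=0$ and choose the unit of length so that $\Omega=1$. Let $dz=dr/w^2$, with $z=0$ at $r_0$, so that $dx=dz/U$. In terms of
\begin{equation*}
\mathcal P=ww',\qquad \mathcal Q=w^3w''=Q+Q_1z+\tfrac12Q_2z^2+\dots,\qquad H=\frac{r-r_0}{w^2},
\end{equation*}
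Eqs.~(\ref{Uprime}) and (\ref{radial}) give
\begin{equation}\label{system}
U_z=-2H,\qquad H_z=1-2\mathcal PH,\qquad \mathcal P_z=\mathcal P^2+\mathcal Q,\qquad M\equiv\frac{V_1}{U}=U_z\mathcal P+U(2\mathcal P^2+\mathcal Q).
\end{equation}
Solving in powers of $z$, we find
\begin{align*}
\mathcal P&=P+(P^2+Q)z+\left(P^3+PQ+\tfrac12Q_1\right)z^2+\left(P^4+\tfrac43P^2Q+\tfrac13Q^2+\tfrac13PQ_1+\tfrac16Q_2\right)z^3+\dots,\\
H&=z-Pz^2-\tfrac23Qz^3+\left(\tfrac13PQ-\tfrac14Q_1\right)z^4+\left(\tfrac2{15}Q^2+\tfrac16PQ_1-\tfrac1{15}Q_2\right)z^5+\dots .
\end{align*}
The first three Taylor coefficients of $M$ are
\begin{align*}
M_0&=2P^2+Q,\qquad M_1=-2P+4P^3+4PQ+Q_1,\\
M_2&=-2P^2-3Q+6P^4+8P^2Q+2Q^2+2PQ_1+\tfrac12Q_2 .
\end{align*}

Define a local coordinate $v=z+\dots$ by $1-U=v^2=z^2T(z)$. Then
\begin{equation*}
T=1-\tfrac23Pz-\tfrac13Qz^2+\left(\tfrac2{15}PQ-\tfrac1{10}Q_1\right)z^3+\left(\tfrac2{45}Q^2+\tfrac1{18}PQ_1-\tfrac1{45}Q_2\right)z^4+\dots .
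\end{equation*}
We write $z_v=\sum c_kv^k$, $1/z_v=\sum d_kv^k$ and $Mz_v=\sum\mu_kv^k$. By Lagrange inversion, $c_k$ and $\mu_k$ are the coefficients of $z^k$ in $T^{-(k+1)/2}$ and $MT^{-(k+1)/2}$, respectively. This gives $c_0=d_0=1$ and
\begin{align*}
c_1&=\tfrac23P,\qquad c_2=\tfrac56P^2+\tfrac12Q,\qquad c_3=\tfrac{32}{27}P^3+\tfrac{16}{15}PQ+\tfrac15Q_1,\\
c_4&=\tfrac{385}{216}P^4+\tfrac{77}{36}P^2Q+\tfrac38Q^2+\tfrac49PQ_1+\tfrac1{18}Q_2,\\
d_2&=c_1^2-c_2=-\tfrac7{18}P^2-\tfrac12Q,\\
d_4&=c_1^4-3c_1^2c_2+c_2^2+2c_1c_3-c_4=-\tfrac{91}{216}P^4-\tfrac{11}{20}P^2Q-\tfrac18Q^2-\tfrac8{45}PQ_1-\tfrac1{18}Q_2,\\
\mu_0&=M_0=2P^2+Q,\\
\mu_2&=M_2+PM_1+c_2M_0=-4P^2-3Q+\tfrac{35}3P^4+\tfrac{83}6P^2Q+\tfrac52Q^2+3PQ_1+\tfrac12Q_2 .
\end{align*}

Put $\sqrt E=1+\nu$ and $\epsilon=E-1=2\nu+\nu^2$. Then $p^2=v^2+\epsilon$, and the integrals (\ref{J02}) become
\begin{equation}
J_0=\frac1{2\pi i}\oint\frac{p\,z_v}{1-v^2}\,dv,\qquad
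J_2=-\frac1{2\pi i}\oint\left[\frac{Mz_v}{2p}+\frac{v^2(1-v^2)}{8p^5z_v}\right]dv .
\end{equation}
On the contour we expand $p=v\,(1+\epsilon/v^2)^{1/2}$ in powers of $\epsilon$ and take residues. We obtain
\begin{align}
J_0&=\frac\epsilon2-\frac{1+c_2}{8}\epsilon^2+\frac{1+c_2+c_4}{16}\epsilon^3+\dots=\nu-\frac{c_2}2\nu^2+\frac{c_4}2\nu^3+\cO(\nu^4),\\
J_2&=j_0+j_1\nu+\cO(\nu^2),
\end{align}
where
\begin{align*}
j_0&=-\tfrac12\mu_0+\tfrac18(1-d_2)=\tfrac18-\tfrac{137}{144}P^2-\tfrac7{16}Q,\\
j_1&=\tfrac12\mu_2+\tfrac58(d_4-d_2)=-\tfrac{253}{144}P^2-\tfrac{19}{16}Q+\tfrac{9625}{1728}P^4+\tfrac{631}{96}P^2Q+\tfrac{75}{64}Q^2+\tfrac{25}{18}PQ_1+\tfrac{31}{144}Q_2 .
\end{align*}
Inverting $J_0+J_2/L^2=\tau$ gives
\begin{equation}
\Phi_0=1+\tau+\frac{c_2}2\tau^2+\frac{c_2^2-c_4}{2}\tau^3+\cO(\tau^4),\qquad \Phi_2=-j_0-(j_1+c_2j_0)\,\tau+\cO(\tau^2).
\end{equation}
We set $\tau=-iN/L$ and compare with (\ref{taylor}). The result is $\gamma=(c_4-c_2^2)/2$, which is (\ref{gamma}), and
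\begin{equation}
\alpha_0-\frac\gamma4=-(j_1+c_2j_0)=\tfrac{119}{72}P^2+\tfrac98Q-\tfrac{8255}{1728}P^4-\tfrac{1651}{288}P^2Q-\tfrac{61}{64}Q^2-\tfrac{25}{18}PQ_1-\tfrac{31}{144}Q_2 .
\end{equation}
Adding $\gamma/4$ gives (\ref{alpha0}).

\end{document}
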